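\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question1}{Question 1}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\newtheorem*{thm4}{Theorem 4}
\newtheorem*{cor1}{Corollary 1}

\newcommand{\GZip}{\mathop{\text{$G$-{\tt Zip}}}\nolimits}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Vscr}{\mathscr{V}}
\newcommand{\Lscr}{\mathscr{L}}
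\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\zip}{\mathrm{zip}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}

\title{Dimensions of spaces of automorphic forms on the stack of $G$-zips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the dimension of the space of automorphic forms of weight $\lambda$ on the stack of $G$-zips from above and below by sums of Littlewood--Richardson coefficients, for every group, cocharacter and prime. The bounds coincide when $\lambda$ is congruent to the Steinberg weight modulo $p$, and they always agree to leading order. We deduce an asymptotic dimension formula and determine the non-saturated zip cone away from its boundary. When the simple factors of the Levi subgroup are split of type $A_1$ or $A_2$, we compute the dimension in every weight. In particular, we find generators for the ring of zip automorphic forms of $Sp(6)$.
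\end{abstract}

\maketitle

\section*{Introduction}

This paper continues the study of automorphic forms on the stack of $G$-zips, begun by Koskivirta in \cite{Kos19}. Let $G$ be a connected reductive group over $\FF_p$ and let $\mu$ be a cocharacter, with attached parabolic subgroup $P$ and Levi subgroup $L$. A character $\lambda$ of a maximal torus $T\subset L$ defines an induced $L$-module $V(\lambda)$ and a vector bundle $\Vscr(\lambda)$ on $\GZip^\mu$. If $(G,\mu)$ comes from a Hodge-type Shimura variety with good reduction, the sections of $\Vscr(\lambda)$ pull back injectively to Hecke-equivariant automorphic forms on the special fiber $S_K$.

For split $G$, the main theorem of \cite{Kos19} is an isomorphism
\[
H^0(\GZip^\mu,\Vscr(\lambda))\simeq V(\lambda)_{\le 0}\cap V(\lambda)^{L(\FF_p)},
\]
where $V(\lambda)_{\le0}$ is a certain sum of weight spaces. Imai and Koskivirta \cite{IK} extended it to all pairs $(G,\mu)$, using the Brylinski--Kostant filtration. Both descriptions involve the modular invariants of a finite group. They do not tell how large the space is, or even whether it vanishes.

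\begin{question1}
What is the integer $h(\lambda):=\dim H^0(\GZip^\mu,\Vscr(\lambda))$?
\end{question1}

The answer is known for line bundles, for $Sp(4)$, and for the forms of $GL_3$ with a non-central cocharacter (\cite{Kos19}, \cite{IK}, \cite{Kos24}). As far as we know, it has not been found in all weights for any $L$ of semisimple rank at least two. Most work concerns the zip cone $C_\zip=\{\lambda \mid h(\lambda)\ne0\}$, and only through its saturation $\langle C_\zip\rangle$ (\cite{Kos19}, \cite{GIK}, \cite{GK}). Apart from products of Hasse invariants, the general existence results give a form whose weight is some multiple of $\lambda$.

To state our results, we assume that the derived group of $G$ is simply connected, which is no loss of generality (\S\ref{sec-not}). Let $X=X^*(T)$, let $\sigma$ be the Frobenius action on $X$, let $I$ be the set of simple roots of $L$, and let $N$ be the number of positive roots of $L$. Denote by $c_{\eta,\xi}^{\theta}$ the tensor product multiplicities of the complex group with the same root datum as $L$. For a decomposition $\lambda=\kappa+p\eta$, consider the sum
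\begin{equation}\tag{1}\label{eq-intro}
\sum_{\theta}\ c_{\eta,\ \sigma^{-1}(\kappa+p\theta)}^{\ \theta}
\end{equation}
over the $L$-dominant $\theta$ such that $\kappa+p\theta$ is $G$-dominant. We call it $h^+(\lambda)$ if the integers $\langle\kappa,\alpha^\vee\rangle$, $\alpha\in I$, are chosen in $[0,p-1]$. We call it $h^-(\lambda)$ if they are chosen in $[p-1,2p-2]$.

\begin{thm1}[Th.~\ref{thm-main}]
For every $(G,\mu)$, every $p$ and every $\lambda\in X$, one has
\[
h^-(\lambda)\ \le\ h(\lambda)\ \le\ h^+(\lambda)\ \le\ h(p^N\lambda).
\]
Moreover $h(\lambda)=h^+(\lambda)$ if $\langle\lambda,\alpha^\vee\rangle\equiv-1 \pmod p$ for all $\alpha\in I$, or if $I\cap\sigma(I)=\emptyset$.
\end{thm1}

\begin{cor1}
Let $S_K$ be the special fiber of a Hodge-type Shimura variety with hyperspecial level at $p$. Then $\dim H^0(S_K,\Vscr(\lambda))\ge h^-(\lambda)$ for all $\lambda$, whatever the level away from $p$.
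\end{cor1}

The two bounds count lattice points in the same polytope $\Pi(\lambda)\subset\RR^N$, and differ only near its boundary. Put $\wp=1-p\sigma^{-1}$ and $\Lambda=\wp(X)+\ZZ I$. One has $h(\lambda)=0$ for $\lambda\notin\Lambda$. Let $\Ccal$ be the real cone spanned by $C_\zip$, and assume that $L$ is not a torus.

\begin{thm2}[Th.~\ref{thm-asymp}]
Uniformly for $\lambda\in\Lambda$, one has
\[
h(\lambda)=\frac{\vol\Pi(\lambda)}{[\Lambda:\wp(X)]}+O\big((1+\|\lambda\|)^{N-1}\big).
\]
The main term is homogeneous of degree $N$ and positive in the interior of $\Ccal$.
\end{thm2}

\begin{thm3}[Th.~\ref{thm-cone}]
Let $P$ be defined over $\FF_{p^r}$. There is a constant $C$, independent of $p$, such that every $\lambda\in\Lambda\cap\Ccal$ at distance at least $Cp^{r+2}$ from the boundary of $\Ccal$ lies in $C_\zip$. For $r=1$, the exponent $3$ is optimal.
\end{thm3}

One would like the equality $h=h^+$ to hold in all weights. This is false: for the Siegel datum of $Sp(2n)$, it holds if and only if $n\le2$ (Prop.~\ref{prop-Sp}). We identify an obstruction, and prove that it is the only one in the following situation.

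\begin{thm4}[Th.~\ref{thm-exact}, Cor.~\ref{cor-Sp6}]
Assume that $P$ is defined over $\FF_p$ and that the derived group of $L$ is a product of split groups $SL_2$ and $SL_3$. Then for every $\lambda$, the integer $h(\lambda)$ is the number of admissible patterns of weight $\lambda$ (Def.~\ref{def-pattern}). For $G=Sp(6)$, the ring $R_\zip=\bigoplus_\lambda H^0(\GZip^\mu,\Vscr(\lambda))$ is generated by $2p+7$ explicit forms.
\end{thm4}

This applies also to unitary groups of signature $(a,b)$ with $a,b\le3$ at split primes. For $Sp(6)$, it shows that the nine generators proposed in \cite[\S5.5]{Kos19} do not suffice. For general $L$, we do not obtain an exact formula outside the cases listed in Theorem 1.

Our method is to filter the ring of functions on $G$ and to decide which leading terms come from sections. Several ingredients are borrowed. The filtration was applied to finite groups of Lie type by Bendel, Nakano and Pillen \cite{BNP12}. After tensoring with the Steinberg module, it gives the multiplicity formula of Chastkofsky \cite{Cha} and Jantzen \cite{Jan81}; see \cite{BNP26}. For central $\mu$, the first case of equality in Theorem 1 is a form of their formula. The last inequality is obtained by taking a determinant, as in Haboush's proof of geometric reductivity \cite{Hab}. The identities of \S\ref{sec-constr} are modelled on those between the invariants of a vector and a covector (\cite{BK}, \cite{Chen}, \cite{CW}).

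\section{Global sections and functions on $G$}

\subsection{Notation}\label{sec-not}
Let $k=\overline{\FF}_p$, and let $(G,P,L,Q,M,\varphi)$ be the zip datum attached to $\mu$ in \cite[\S1.1]{Kos19}. Thus $\varphi$ is the Frobenius, $M=\varphi(L)$, and $\GZip^\mu=[E\backslash G]$. Here $E$ is the group of $(x,y)\in P\times Q$ whose Levi components satisfy $\varphi(\bar x)=\bar y$, and it acts by $g\mapsto xgy^{-1}$. After conjugating $\mu$, we fix a Borel pair $(B,T)$ over $\FF_p$ with $B\subset P$ and $T\subset L$. The roots of $B$ are negative, and the opposite Borel subgroup $B^+$ lies in $Q$. Put $B_L=B\cap L$.

Let $\Delta\supset I$ be the sets of simple roots of $G$ and $L$. Let $X_+\subset X_{+,I}$ be the sets of $G$-dominant and $L$-dominant characters, and $\le$ the dominance order of $G$. Let $w_0$ and $w_{0,I}$ be the longest elements of the two Weyl groups. We write
\[
\lambda_\alpha=\langle\lambda,\alpha^\vee\rangle,\qquad \lambda^*=-w_{0,I}\lambda,\qquad \lambda\circ\varphi=p\sigma^{-1}\lambda,\qquad \wp(\lambda)=\lambda-p\sigma^{-1}\lambda .
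\]
The module $V(\lambda)=\Ind_{B_L}^L(\lambda)$ consists of the functions on $L$ with $f(xb)=\lambda(b)^{-1}f(x)$. Sections of $\Vscr(\lambda)$ are $E$-equivariant maps $G\to V(\lambda)$. By evaluation at $1\in L$, they correspond to the functions $f\in k[G]$ such that
\begin{equation}\label{eq-sec}
f(xgy^{-1})=\lambda(x)f(g)\qquad\text{for all }(x,y)\in E\text{ with }x\in B .
\end{equation}

We assume throughout that $G^\der$, and hence $L^\der$, is simply connected. In general, choose a central extension $\tilde G\to G$ by an $\FF_p$-torus $S$ with $\tilde G^\der$ simply connected, and lift $\mu$. For $\lambda\in X$, a function on $\tilde G$ satisfying \eqref{eq-sec} is $S$-invariant by Lang's theorem. Hence $h(\lambda)$ is the same for $G$ and $\tilde G$.

Let $F:L\to L$ be the Frobenius of a split $\FF_p$-structure on $(L,B_L,T)$. Denote by $L_1$ its kernel and by $Y^{[1]}$ the pull-back of a module $Y$ by $F$. We have $\varphi|_L=\iota\circ F$ for an isomorphism $\iota:L\to M$, and we use $\iota$ to view $M$-modules as $L$-modules. Then $\Ind_{B\cap M}^M(\nu)$ becomes $V(\sigma^{-1}\nu)$. For an $L\times L$-module $Y$, put
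\[
H_\lambda(Y):=(V(\lambda)\otimes Y)^L,
\]
where $L$ acts on $Y$ through $(\id,F)$. Let $G\times G$ act on $k[G]$ by $((x,y)f)(g)=f(x^{-1}gy)$. By definition,
\begin{equation}\label{eq-H0}
H^0(\GZip^\mu,\Vscr(\lambda))=H_\lambda(\Acal),\qquad\text{where } \Acal:=k[G]^{R_u(P)\times R_u(Q)}.
\end{equation}

\subsection{Good filtrations}
A filtration of a module over a reductive group is \emph{good} if its factors are induced modules. Choose $\rho\in X$ with $\rho_\alpha=1$ for all $\alpha\in I$. The Steinberg module is $\St=V((p-1)\rho)$, and its dual is $V((p-1)\rho^*)$. We use the following facts from \cite{Jan}.
\begin{enumerate}
\item[(G1)] A tensor product of modules with good filtration has a good filtration (Mathieu; II.4.21).
\item[(G2)] If $Y$ has a good filtration, its first cohomology group vanishes, and the dimension of its invariants is the multiplicity of the trivial module in the filtration (II.4.13, II.4.16).
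\item[(G3)] $\St\otimes V(\chi)^{[1]}\simeq V((p-1)\rho+p\chi)$ (Andersen, Haboush; II.3.19).
\item[(G4)] For $\chi$ dominant, there is a tilting module $\Tcal(\chi)$ with highest weight $\chi$. Both $\Tcal(\chi)$ and its dual have good filtrations, and there is a surjection onto the induced module of highest weight $\chi$ whose kernel has a good filtration (II.E.4).
\end{enumerate}
By (G1) and (G2), for $\eta,\xi,\theta\in X_{+,I}$ we have
\begin{equation}\label{eq-LR}
\dim\big(V(\eta)\otimes V(\theta^*)\otimes V(\xi)\big)^L=c_{\eta,\xi}^\theta .
\end{equation}
We put $c_{\eta,\xi}^\theta=0$ if one of the three characters is not $L$-dominant.

\subsection{Leading coefficients}\label{sec-lead}
Write $\nabla(\nu)=\Ind_B^G(\nu)$. Call a finite subset $\Sigma\subset X_+$ \emph{closed} if it contains every dominant character lying below one of its elements. Let $k[G]_\Sigma$ be the span of the matrix coefficients of the $G$-modules whose composition factors have highest weights in $\Sigma$. In this subsection, $\nu$ is a maximal element of $\Sigma$ and $\Sigma'=\Sigma\setminus\{\nu\}$. By the theorem of Donkin and Koppinen (\cite[II.4.20, II.A.15]{Jan}),
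\begin{equation}\label{eq-DK}
k[G]_\Sigma/k[G]_{\Sigma'}\simeq\nabla(-w_0\nu)\boxtimes\nabla(\nu).
\end{equation}
Put $\Acal_\Sigma=\Acal\cap k[G]_\Sigma$. The next result goes back to Donkin \cite{Don}.

\begin{proposition}\label{prop-gr}
The $L\times L$-module $\Acal_\Sigma/\Acal_{\Sigma'}$ is isomorphic to $\gr_\nu:=V(\nu^*)\boxtimes V(\sigma^{-1}\nu)$.
\end{proposition}

\begin{proof}
By \cite[II.5.21]{Jan}, the invariants of $R_u(P)\times R_u(Q)$ in \eqref{eq-DK} are the sum of the weight spaces with weight in $(-\nu+\ZZ I)\times(\nu+\ZZ\sigma(I))$, and they form the module $\gr_\nu$. We must lift them to $\Acal_\Sigma$. By (G1) and (G2), the surjection from the tilting $G\times G$-module of highest weight $(-w_0\nu,\nu)$ onto \eqref{eq-DK} lifts to a map into $k[G]_\Sigma$. The weights $(\chi,\chi')$ of this tilting module satisfy $\chi\ge-\nu$ and $\chi'\le\nu$. Hence its weight spaces in the above coset are fixed by $R_u(P)\times R_u(Q)$. Their images give the required lifts.
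\end{proof}

Every $f\in k[G]$ has a finite expansion on the big cell,
\[
f(utu')=\sum_{\chi\in X}\chi(t)\,[f]_\chi(u,u'),\qquad u\in R_u(B),\ t\in T,\ u'\in R_u(B^+).
\]
For $f\in\Acal$, the coefficients depend only on the Levi components of $u$ and $u'$.

\begin{lemma}\label{lem-lead}
Let $f\in\Acal_\Sigma$, with image $\bar f\in\gr_\nu$.
\begin{enumerate}
\item If $[f]_\chi\ne0$, then $\chi$ is less than or equal to an element of $\Sigma$.
\item One has $[f]_\nu(u,u')=\ell((u^{-1},u')\bar f)$, where $\ell$ is the projection onto the line of $T\times T$-weight $(-\nu,\nu)$. In particular, $[f]_\nu$ and $\bar f$ determine each other.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $t\mapsto f(utu')$ is a matrix coefficient of a module whose weights all lie below elements of $\Sigma$. This proves (1), for any $f\in k[G]_\Sigma$. So the linear form $f\mapsto[f]_\nu(1,1)$ vanishes on $k[G]_{\Sigma'}$. It also vanishes on all weight spaces except that of weight $(-\nu,\nu)$, and it is nonzero on the highest matrix coefficient of the simple module of highest weight $\nu$. This gives the formula in (2). An element of an induced module is determined by its restriction to the big cell, whence the last assertion.
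\end{proof}

We say that $f\in k[G]$ has \emph{degree} $\nu$ if $[f]_\nu\neq0$ and $[f]_\chi=0$ unless $\chi\le\nu$. We then call $[f]_\nu$ its \emph{leading coefficient}. In a product, degrees add and leading coefficients multiply. If $f,f'$ have degrees $\nu,\nu'$ and $f/f'$ is regular, then $f/f'$ has degree $\nu-\nu'$, as one sees by expanding $1/f'$ in a geometric series. A family of functions having degrees is linearly independent as soon as the leading coefficients of each given degree are.

\section{Bounds for the dimension}

\subsection{Statement}
Since $L^\der$ is simply connected, every $\lambda\in X$ can be written $\kappa+p\eta$ with $\kappa$ as in the definition of $h^+$, and also as in that of $h^-$. In each case $\kappa$ is unique up to $pX^*(L)$. Adding $p\chi$ to $\kappa$, with $\chi\in X^*(L)$, subtracts $\chi$ from $\eta$ and $\theta$ and does not change \eqref{eq-intro}. So $h^\pm$ are well defined.

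\begin{theorem}\label{thm-main}
For all $\lambda\in X$, one has $h^-(\lambda)\le h(\lambda)\le h^+(\lambda)\le h(p^N\lambda)$. One has $h(\lambda)=h^+(\lambda)$ if $\lambda_\alpha\equiv-1\pmod p$ for all $\alpha\in I$, or if $I\cap\sigma(I)=\emptyset$.
\end{theorem}

The proof occupies the rest of this section. We may assume $\lambda\in X_{+,I}$, since otherwise all four numbers vanish. Exhaust $X_+$ by closed subsets, adding one element $\nu$ at a time. By \eqref{eq-H0},
\begin{equation}\label{eq-sum}
h(\lambda)=\sum_{\nu\in X_+}\dim\operatorname{Im}\big(H_\lambda(\Acal_\Sigma)\to H_\lambda(\gr_\nu)\big),
\end{equation}
where $\Sigma$ is the first subset containing $\nu$.

\subsection{The upper bound}
Let $\kappa\in X_{+,I}$ and let $\delta_\kappa$ span the line $(V(\kappa)\otimes V(\kappa^*))^L$. It is a section of the line bundle $\Lscr(\kappa)\boxtimes\Lscr(\kappa^*)$ on $L/B_L\times L/B_L$. By Chevalley's formula, its divisor is $\sum_{\alpha\in I}\kappa_\alpha D_\alpha$, where the $D_\alpha$ are the components of the complement of the open $L$-orbit. For $\eta,\theta\in X_{+,I}$, we have an injective map of $L$-modules
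\[
m_\kappa:\big(V(\eta)\otimes V(\theta^*)\big)^{[1]}\longrightarrow\big(V(\kappa+p\eta)\otimes V(\kappa^*+p\theta^*)\big)^{L_1},\qquad g\mapsto\delta_\kappa\cdot(F\times F)^*g .
\]

\begin{lemma}\label{lem-L1}
Let $\lambda=\kappa+p\eta$ with $0\le\kappa_\alpha\le p-1$ for all $\alpha\in I$, and let $\nu\in X_{+,I}$. If $(V(\lambda)\otimes V(\nu^*))^{L_1}\ne0$, then $\nu=\kappa+p\theta$ with $\theta\in X_{+,I}$. For such $\nu$, the map $m_\kappa$ is bijective.
\end{lemma}

\begin{proof}
Let $s\ne0$ be an $L_1$-invariant, viewed as a function on $L\times L$. Choose a representative $\dot w$ of $w_{0,I}$ fixed by $F$, and put $s_0(x)=s(x,x\dot w)$. This function is nonzero and left $L_1$-invariant, so $s_0=g_0\circ F$ with $g_0\in k[L]$. We have $s_0(xt)=(\nu-\lambda)(t)s_0(x)$ for $t\in T$. Hence $\nu-\lambda\in pX$, and $\nu=\kappa+p\theta$ for some $\theta\in X$. The bounds on $\kappa$ force $\eta,\theta\in X_{+,I}$.

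Now $g_0(xt)=(\theta-\eta)(t)g_0(x)$, so $g_0$ defines a section $g$ of $\Lscr(\eta)\boxtimes\Lscr(\theta^*)$ over the open orbit $L/T$. Up to a scalar, $s=\delta_\kappa\cdot(F\times F)^*g$ on this orbit. Taking orders along $D_\alpha$, we get
\[
0\le\kappa_\alpha+p\operatorname{ord}_{D_\alpha}(g).
\]
Since $\kappa_\alpha<p$, the section $g$ has no pole.
\end{proof}

Suppose that $\lambda=\kappa+p\eta$ and $\nu=\kappa+p\theta\in X_+$, with $\kappa,\eta,\theta\in X_{+,I}$. Put $\xi=\sigma^{-1}\nu$. Then $m_\kappa\otimes\id$ induces an injection
\begin{equation}\label{eq-j}
j_\kappa:\big(V(\eta)\otimes V(\theta^*)\otimes V(\xi)\big)^L\longrightarrow\big(V(\lambda)\otimes V(\nu^*)\otimes V(\xi)^{[1]}\big)^L=H_\lambda(\gr_\nu).
\end{equation}
The group $L_1$ acts trivially on $V(\xi)^{[1]}$. So Lemma \ref{lem-L1} and \eqref{eq-LR} give:

\begin{corollary}\label{cor-gr}
Let $\lambda=\kappa+p\eta$ be as in Lemma \ref{lem-L1}, and let $\nu\in X_+$. The space $H_\lambda(\gr_\nu)$ has dimension $c_{\eta,\sigma^{-1}\nu}^\theta$ if $\nu=\kappa+p\theta$, and it is zero if $\nu\notin\kappa+pX$. Hence $h^+(\lambda)=\sum_{\nu}\dim H_\lambda(\gr_\nu)$.
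\end{corollary}

By \eqref{eq-sum}, this proves $h(\lambda)\le h^+(\lambda)$.

The center of $L\times M$ acts on $\gr_\nu$ by the class of $(-\nu,\nu)$ in $X/\ZZ I\times X/\ZZ\sigma(I)$. If $I\cap\sigma(I)=\emptyset$, these characters are pairwise distinct. In that case $\Acal\simeq\bigoplus_\nu\gr_\nu$, and so $h=h^+$.

\subsection{The lower bound}

\begin{proposition}\label{prop-lift}
In the situation of \eqref{eq-j}, assume that $\kappa_\alpha\ge p-1$ for all $\alpha\in I$. Let $\Sigma$ be a closed subset in which $\nu$ is maximal. Then every element of the image of $j_\kappa$ lifts to $H_\lambda(\Acal_\Sigma)$.
\end{proposition}

\begin{proof}
Put $K=\St\otimes V(\kappa-(p-1)\rho)$. The modules $K$ and $K^*$ have highest weights $\kappa$ and $\kappa^*$, each with multiplicity one. Frobenius reciprocity gives maps $K\to V(\kappa)$ and $K^*\to V(\kappa^*)$ which are nonzero on the extremal weight lines. The image of $\id_K\in K\otimes K^*$ in $V(\kappa)\otimes V(\kappa^*)$ is invariant, and its component of weight $(\kappa,-\kappa)$ is nonzero. So we may assume that this image is $\delta_\kappa$. Multiplication of functions now yields maps
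\[
q:K\otimes V(\eta)^{[1]}\to V(\lambda),\qquad q':Y:=\big(K^*\otimes\Tcal(\theta^*)^{[1]}\big)\boxtimes\Tcal(\xi)\to\gr_\nu ,
\]
of $L$-modules and $L\times L$-modules respectively.

By (G3) and (G4), the module $\St\otimes(\Tcal(\theta^*)^*)^{[1]}$ has a good filtration. By (G1) and Prop.~\ref{prop-gr}, so does the $L\times L$-module $Y^*\otimes\Acal_{\Sigma\setminus\{\nu\}}$. By (G2), the map $q'$ therefore lifts to an $L\times L$-linear map $\tilde q':Y\to\Acal_\Sigma$.

Let $g$ belong to the source of $j_\kappa$. By (G1), (G2) and (G4), it lifts to an invariant $\tilde g$ of $V(\eta)\otimes\Tcal(\theta^*)\otimes\Tcal(\xi)$. Then $\id_K\otimes\tilde g$ is an $L$-invariant element of $\big(K\otimes V(\eta)^{[1]}\big)\otimes Y$, where $L$ acts on $Y$ through $(\id,F)$. Its image under $q\otimes\tilde q'$ lies in $H_\lambda(\Acal_\Sigma)$ and lifts $j_\kappa(g)$.
\end{proof}

Together with \eqref{eq-sum} and \eqref{eq-LR}, this proves $h^-(\lambda)\le h(\lambda)$. If $\lambda_\alpha\equiv-1 \pmod p$ for all $\alpha\in I$, the same $\kappa$ serves for both bounds, so they are equal.

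\subsection{Determinants}
It remains to prove $h^+(\lambda)\le h(p^N\lambda)$. Let $\nu\in X_+$ and $0\ne s\in H_\lambda(\gr_\nu)$. Take $\Sigma=\{\nu'\in X_+\mid\nu'\le\nu\}$. For every $\nu'\in\Sigma$, the $L$-module
\[
\End(\St)\otimes V(\lambda)\otimes\gr_{\nu'}=\St^*\otimes V(\lambda)\otimes V(\nu'^*)\otimes\big(\St\otimes V(\sigma^{-1}\nu')^{[1]}\big)
\]
has a good filtration, by (G1) and (G3). So $\id_\St\otimes s$ lifts to an invariant of $\End(\St)\otimes V(\lambda)\otimes\Acal_\Sigma$. Evaluating $V(\lambda)$ at $1$, we obtain a map $\Phi:G\to\End(\St)$ with entries in $\Acal_\Sigma$ such that
\[
\Phi(xgy^{-1})=\lambda(x)\,\bar x\,\Phi(g)\,\bar x^{-1}\qquad\text{for }(x,y)\in E,\ x\in B.
\]
As $\dim\St=p^N$, the function $\det\Phi$ is a section of weight $p^N\lambda$.

Evaluation at $1$ embeds $H_\lambda(\gr_\nu)$ in $\gr_\nu$, so Lemma \ref{lem-lead} lets us view $s$ as a function of $(u,u')$. Then $[\Phi]_\nu=s\cdot\id_\St$. Hence $\det\Phi$ has degree $p^N\nu$ and leading coefficient $s^{p^N}$. The $p^N$-th powers of linearly independent functions are linearly independent. Letting $s$ run through a basis of each $H_\lambda(\gr_\nu)$, we obtain $h^+(\lambda)$ independent sections. This completes the proof of Th.~\ref{thm-main}.

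\section{The zip cone}

In this section $I\neq\emptyset$. We fix a Euclidean norm on $X_\RR$ which is invariant under $\sigma$ and the Weyl group. If $c_{\eta,\xi}^\theta\ne0$, then $\xi^*-\eta$ is a weight of $V(\theta^*)$, and therefore
\begin{equation}\label{eq-tri}
\|\xi^*-\eta\|\le\|\theta\| .
\end{equation}

\subsection{A polytope}
Index the coordinates of $\RR^N$ by the positive roots $\gamma$ of $L$, and put $\beta(t)=\sum_\gamma t_\gamma\gamma$. Berenstein and Zelevinsky (\cite[Th.~2.2 and \S3]{BZ}) give explicit functions $l_\alpha,l'_\alpha$ on $\RR^N$, for $\alpha\in I$, with the following properties. Each is a maximum of finitely many integral linear forms, and is nonnegative on $\RR^N_{\ge0}$. Moreover,
\begin{equation}\label{eq-BZ}
c_{\eta,\xi}^\theta=\#\{t\in\NN^N\mid\beta(t)=\eta+\xi-\theta,\ \ l_\alpha(t)\le\eta_\alpha,\ \ l'_\alpha(t)\le\xi_\alpha\ \text{ for all }\alpha\in I\}.
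\end{equation}
This holds for all $\eta,\xi,\theta\in X$. Indeed, the right side vanishes unless $\eta,\xi\in X_{+,I}$, and in that case it is the dimension of the space of highest weight vectors of weight $\theta$ in the tensor product.

For $z=(\nu,t)\in X_\RR\times\RR^N$, put $\pi(z)=\wp(\nu)+p\beta(t)$. Let $e(z)$ be the minimum of the numbers
\begin{equation}\label{eq-slack}
t_\gamma,\qquad \nu_\alpha\ \ (\alpha\in\Delta),\qquad (\sigma^{-1}\nu)_\alpha-l'_\alpha(t)\ \ (\alpha\in I),\qquad \tfrac1p\,\pi(z)_\alpha-l_\alpha(t)\ \ (\alpha\in I).
\end{equation}
The function $e$ is positively homogeneous and superadditive, and $\Dcal=\{e\ge0\}$ is a rational polyhedral cone. For $\lambda\in X_\RR$, define
\[
\Pi(\lambda):=\{t\in\RR^N\mid(\wp^{-1}(\lambda-p\beta(t)),\,t)\in\Dcal\}.
\]
We call $z$ integral if $z\in X\times\ZZ^N$. Since $X/\wp(X)$ is finite of order prime to $p$, the image under $\pi$ of the set of integral points is $\Lambda$.

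\begin{proposition}\label{prop-poly}
\begin{enumerate}
\item The integer $h^+(\lambda)$ is the number of integral points of $\Dcal\cap\pi^{-1}(\lambda)$. The integer $h^-(\lambda)$ is the number of those which satisfy $\lambda_\alpha-p\,l_\alpha(t)\ge p-1$ for all $\alpha\in I$.
\item The set $\Pi(\lambda)$ is a polytope contained in a ball of radius $O(\|\lambda\|)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\lambda=\kappa+p\eta$. If $(\nu,t)$ is integral and $\pi(\nu,t)=\lambda$, then $\nu=\kappa+p\theta$ for some $\theta\in X$. For such $\nu$, the equation $\pi(\nu,t)=\lambda$ reads $\beta(t)=\eta+\sigma^{-1}\nu-\theta$. The inequality $l_\alpha(t)\le\eta_\alpha$ reads $\lambda_\alpha-p\,l_\alpha(t)\ge\kappa_\alpha$. The two sides are congruent modulo $p$, and $\kappa_\alpha$ is the least integer in its class which is $\ge0$ (for $h^+$) or $\ge p-1$ (for $h^-$). So (1) follows from \eqref{eq-BZ}.

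Let $z\in\Dcal$ be $p$ times an integral point. Applying \eqref{eq-tri} with $\kappa=0$ gives $(p-1)\|\nu\|\le\|\pi(z)\|$. By homogeneity and density, this holds on all of $\Dcal$. It bounds $\beta(t)$, and hence $t\in\RR^N_{\geq 0}$, linearly in $\|\lambda\|$.
\end{proof}

By Th.~\ref{thm-main}, it follows that $C_\zip\subset\Lambda$ and $\Ccal=\pi(\Dcal)$. We call a constant \emph{uniform} if it depends only on the based root datum, on $\sigma$, on $I$ and on the norm. In particular, it does not depend on $p$.

\begin{lemma}\label{lem-z0}
There is a point $z_0$ with $e(z_0)\ge1$ and $\|\pi(z_0)\|\le C_0p^2$, where $C_0$ is uniform.
\end{lemma}

\begin{proof}
Let $\varrho$ be the sum of the positive roots of $G$. It is fixed by $\sigma$, and $\varrho_\alpha=2$ for $\alpha\in\Delta$. Let $t_1$ be the point counted by $c_{\varrho^*,\varrho}^0=1$ in \eqref{eq-BZ}, and put $z_1=(\varrho,t_1)$. Then $\pi(z_1)=\varrho+p\varrho^*$. At $z_1$, all the numbers \eqref{eq-slack} are nonnegative, and those of the fourth kind are at least $2/p$.

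Let $z_2=(C_1\varrho,(1,\dots,1))$. For suitable uniform $C_1,C_2>0$, the numbers of the first three kinds are at least $1$ at $z_2$, and those of the fourth kind are at least $-C_2$. Take $z_0=z_2+(C_2+1)p\,z_1$.
\end{proof}

\subsection{The asymptotic formula}

\begin{theorem}\label{thm-asymp}
For $\lambda\in\Lambda$, one has
\[
h(\lambda)=[\Lambda:\wp(X)]^{-1}\vol\Pi(\lambda)+O\big((1+\|\lambda\|)^{N-1}\big),
\]
with an implied constant depending only on $(G,\mu)$ and the norm. The volume is positive if $\lambda$ is interior to $\Ccal$. For any $\lambda\in\langle C_\zip\rangle$, the function $m\mapsto h(m\lambda)$ has exact order $m^{\dim\Pi(\lambda)}$ on sufficiently divisible integers $m$.
\end{theorem}

\begin{proof}
Put $R=1+\|\lambda\|$. The $t\in\ZZ^N$ with $\lambda-p\beta(t)\in\wp(X)$ form a coset of a fixed sublattice of index $[\Lambda:\wp(X)]$. By Prop.~\ref{prop-poly}, $h^+(\lambda)$ is the number of points of this coset in the convex set $\Pi(\lambda)$, whose diameter is $O(R)$. So the formula holds for $h^+$.

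We now show that $h^+(\lambda)-h^-(\lambda)=O(R^{N-1})$. A point counted by $h^+$ but not by $h^-$ satisfies $l_\alpha(t)=\lfloor\lambda_\alpha/p\rfloor$ for some $\alpha\in I$. If $\lambda_\alpha\ge p$ for all $\alpha\in I$, such points lie on a bounded number of affine hyperplanes, so there are $O(R^{N-1})$ of them. If $\lambda_\alpha<p$ for some $\alpha\in I$, then
\[
h^+(\lambda)\le h(p^N\lambda)\le\dim V(p^N\lambda)=O(R^{N-1}),
\]
by \cite[Lem.~1.2.1]{Kos19} and Weyl's dimension formula.

By Lemma \ref{lem-z0}, the cone $\Dcal$ has nonempty interior. This interior maps onto the interior of $\Ccal$, which proves the positivity. The last assertion follows from $h^+(m\lambda)\le h(p^Nm\lambda)\le h^+(p^Nm\lambda)$, by counting lattice points in the dilates of a rational polytope.
\end{proof}

\subsection{Weights far from the boundary}

\begin{theorem}\label{thm-cone}
Let $r\ge1$ be minimal with $\sigma^r(I)=I$. There are uniform constants $C,C'>0$ with the following properties.
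\begin{enumerate}
\item If $\lambda\in\Lambda$ and the closed ball of radius $Cp^{r+2}$ around $\lambda$ lies in $\Ccal$, then $\lambda\in C_\zip$.
\item For all large $p$, there is $\lambda\in\Lambda\setminus C_\zip$ such that the ball of radius $C'p^3$ around $\lambda$ lies in $\Ccal$.
\end{enumerate}
\end{theorem}

\begin{proof}
All implied constants in this proof are uniform.

(1) We claim that $\ker\pi$ is spanned by integral vectors of length $O(p^r)$. First take $N-|I|$ independent integral vectors $(0,t)$ with $\beta(t)=0$. Next, for each $\alpha\in I$, take $(\nu,t)$ with $t$ supported on $I$ and
\[
\nu=\sum_{i=0}^{r-1}p^{i+1}\sigma^{-i}\alpha,\qquad\beta(t)=p^r\sigma^{-r}\alpha-\alpha .
\]
These $N$ vectors lie in $\ker\pi$ and are independent, which proves the claim. Since $\lambda\in\Lambda$, every point of $\pi^{-1}(\lambda)$ is therefore within $O(p^r)$ of an integral point of $\pi^{-1}(\lambda)$.

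On this fiber, $e$ is Lipschitz with a uniform constant. So there is a uniform $C_3$ such that, if $e\ge C_3p^r$ at some point of the fiber, then $e\ge1$ at some integral point. In that case $h^-(\lambda)>0$, by Prop.~\ref{prop-poly}. Take $C=C_0C_3$. By hypothesis, $\lambda-C_3p^r\pi(z_0)=\pi(z)$ for some $z\in\Dcal$. The point $z+C_3p^rz_0$ is as required.

(2) We first recall why $\Ccal$ contains the Griffiths--Schmid chamber, spanned by the $\chi$ with $\chi^*\in X_+$ (this is known, see \cite{GIK}). Let $n$ be the order of $\sigma$. Put $\eta=(p^n-1)\chi$ and $\theta=\sum_{i=1}^np^{n-i}\sigma^i\chi^*\in X_+$. Then $p\sigma^{-1}\theta=\theta+\eta^*$, so $\theta$ contributes $1$ to $h^+(p\eta)$.

Fix a unit vector $\lambda_0$ interior to this chamber, a root $\alpha\in I$, and a positive number $\delta<1/(2\|\alpha^\vee\|)$. Let $p$ be odd. The lattice $\wp(X)$ has a point within $O(p)$ of $\delta p^2\lambda_0$. Adding $j\alpha$ for a suitable $0\le j<p$, we obtain $\eta\in\Lambda$ with
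\[
\|\eta-\delta p^2\lambda_0\|=O(p),\qquad \eta_\alpha\equiv\tfrac{p-1}2\pmod p .
\]
For large $p$, the cone $\Ccal$ contains a ball of radius $C'p^3$ around $\lambda=p\eta$.

Suppose that $h^+(\lambda)\neq0$. By \eqref{eq-tri}, there is $\theta\in X$ with $\|p(\sigma^{-1}\theta)^*-\eta\|\le\|\theta\|$, and this implies $\|\theta\|\le\|\eta\|/(p-1)$. So the distance from $\eta$ to $pX$ is at most $\delta p+O(1)$. By the congruence, this distance is at least $(p-1)/(2\|\alpha^\vee\|)$. For large $p$ this is a contradiction. Hence $h(\lambda)=0$.
\end{proof}

\section{Levi subgroups with factors $SL_2$ and $SL_3$}

In this section $P$ is defined over $\FF_p$, and $L^\der$ is $\FF_p$-isomorphic to a product of copies of $SL_2$ and $SL_3$. Thus $M=L$ and $\sigma$ fixes $I$ pointwise. We choose the isomorphism so that $U=R_u(B_L)$ and $U^+=R_u(B^+\cap L)$ consist of the lower and upper unitriangular matrices.

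\subsection{Statement}
For $\alpha\in I$, let $\alpha'$ be the other simple root of the same factor $SL_3$. If $\alpha$ belongs to a factor $SL_2$, put $\alpha'=0$.

\begin{definition}\label{def-pattern}
A \emph{pattern} consists of $\nu\in X_+$ and nonnegative integers $a_\alpha,b_\alpha,c_\alpha,d_\alpha$, for $\alpha\in I$, such that
\[
a_\alpha+pc_\alpha+pd_{\alpha'}=\nu_\alpha=b_\alpha+c_\alpha+d_\alpha,\qquad d_\alpha d_{\alpha'}=0 .
\]
When $\alpha'=0$, we require $d_\alpha=0$ and read $d_{\alpha'}$ as $0$. The \emph{weight} of the pattern is
\[
\wp(\nu)+p\sum_{\alpha\in I}\big(b_\alpha(\alpha+\alpha')+d_\alpha\alpha\big).
\]
It is \emph{admissible} if, for every $\alpha$ with $\alpha'\ne0$, the remainder of $b_\alpha$ modulo $p$ is at most $a_\alpha$.
\end{definition}

\begin{theorem}\label{thm-exact}
For every $\lambda\in X$, the integer $h^+(\lambda)$ is the number of patterns of weight $\lambda$, and $h(\lambda)$ is the number of admissible patterns of weight $\lambda$.
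\end{theorem}

\subsection{Monomials}
Consider a factor $SL_3$, and use the indices $1,2$ for its simple roots. Let $e_1,e_2,e_3$ be the standard column vectors. For $u\in U$ and $u'\in U^+$, put
\[
x_1=ue_1,\qquad x_2={}^te_3\,u^{-1},\qquad y_1={}^te_1\,u',\qquad y_2=u'^{-1}e_3 .
\]
By Lemma \ref{lem-lead}, $\gr_\nu$ is a tensor product over the factors of $L^\der$. Our factor contributes the polynomials that are homogeneous of degree $\nu_i$ in $x_i$ and in $y_i$ ($i=1,2$), modulo the relations $x_2x_1=y_1y_2=0$. For $v\in U$, the substitution $g\mapsto vg\varphi(v)^{-1}$ replaces these four vectors by $vx_1$, $x_2v^{-1}$, $y_1\varphi(v)^{-1}$ and $\varphi(v)y_2$.

Write $x^{(p)}$ for the vector of $p$-th powers of the entries of $x$. Let $\mathsf R$ be the matrix with rows ${}^te_1,x_2^{(p)},y_1$, and $\mathsf C$ the matrix with columns $e_3,x_1^{(p)},y_2$. Define $U$-invariant polynomials by
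\[
\sfa_1={}^te_1x_1,\quad\sfa_2=x_2e_3,\quad
\mathsf R\mathsf C=\begin{pmatrix}0&\sfa_1^p&\sfb_2\\ \sfa_2^p&0&\sfc_2\\ \sfb_1&\sfc_1&0\end{pmatrix},\quad\sfd_1=\det\mathsf R,\quad\sfd_2=\det\mathsf C .
\]
They satisfy
\begin{equation}\label{eq-dd}
\sfd_1\sfd_2=\sfa_1^p\sfb_1\sfc_2+\sfa_2^p\sfb_2\sfc_1 .
\end{equation}
For a factor $SL_2$, put $x=ue_1$ and $y={}^te_1u'$, and define $\sfa={}^te_1x$, $\sfb=ye_2$, $\sfc=yx^{(p)}$.

To a pattern we attach the monomial $\prod_\alpha\sfa_\alpha^{a_\alpha}\sfb_\alpha^{b_\alpha}\sfc_\alpha^{c_\alpha}\sfd_\alpha^{d_\alpha}$. The linear equations of Def.~\ref{def-pattern} say that it lies in $\gr_\nu$.

\begin{lemma}\label{lem-basis}
The monomials of the patterns of weight $\lambda$ with a given $\nu$ form a basis of $H_\lambda(\gr_\nu)$.
\end{lemma}

\begin{proof}
Evaluation at $1$ identifies $\bigoplus_\lambda H_\lambda(\gr_\nu)$ with the $U$-invariants of $\gr_\nu$. For $s\in T$, the substitution $g\mapsto sg\varphi(s)^{-1}$ conjugates $u$ by $s$, conjugates $u'$ by $\varphi(s)$, and multiplies $\nu(t)$ by $\wp(\nu)(s)$. As functions of $(u,u')$, the elements $\sfa_\alpha,\sfb_\alpha,\sfc_\alpha,\sfd_\alpha$ have weights $0$, $p(\alpha+\alpha')$, $0$, $p\alpha$. So each monomial has the weight of its pattern.

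We show linear independence. For $SL_2$, the polynomials $\sfa,\sfb,\sfc$ are clearly algebraically independent. For $SL_3$, any two invertible matrices whose product has zero diagonal can be written $\mathsf Rg^{-1}$ and $g\mathsf C$ with $g\in SL_3$. Hence the values of $\sfa_i,\sfb_i,\sfc_i,\sfd_2$ can be prescribed freely, provided that $\sfd_2$ and the right side of \eqref{eq-dd} are nonzero. By \eqref{eq-dd}, the monomials not divisible by $\sfd_1\sfd_2$ are thus independent. We note for later use that, by the same argument, those which do not involve $\sfa_1$ remain independent on the locus $\sfa_1=0$.

Finally, write $\nu=\kappa+p\theta$ with $0\le\kappa_\alpha<p$. By Cor.~\ref{cor-gr}, the $U$-invariants of $\gr_\nu$ have the same dimension as the $U$-invariants of $V(\theta^*)\otimes V(\nu)$ in characteristic zero. By the first fundamental theorem of invariant theory, the latter are spanned by monomials in the same pairings and determinants, formed without $p$-th powers. By the analogue of \eqref{eq-dd}, those not divisible by any $\sfd_\alpha\sfd_{\alpha'}$ suffice. They correspond bijectively to patterns, through $a_\alpha\mapsto\kappa_\alpha+pa_\alpha$. So our monomials span.
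\end{proof}

By Cor.~\ref{cor-gr}, this proves the first assertion of Th.~\ref{thm-exact}.

\subsection{An obstruction}
Write a general element of $SL_2$ as
\[
(g_{ij})=\begin{pmatrix}1&0\\z&1\end{pmatrix}\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}\begin{pmatrix}1&w\\0&1\end{pmatrix}=\begin{pmatrix}t&tw\\zt&ztw+t^{-1}\end{pmatrix}.
\]

\begin{lemma}\label{lem-SL2}
Let $n=n_0+pn_1$ with $0\le n_0<p$ and $n_1\geq 0$. Suppose that $\psi\in k[SL_2]$ lies in $k[z^p,w,t^{\pm1}]$ and has degree at most $n$ in $t$. Then the coefficient of $t^nz^{pn_1}$ in $\psi$ is a linear combination of the $w^{j+pm}$ with $0\le j\le n_0$ and $0\le m\le n_1$.
\end{lemma}

\begin{proof}
The elements $g_{11},g_{12},g_{21}^p,g_{22}^p$ generate the coordinate ring of the smooth hypersurface $X_1^pX_4-X_2^pX_3=1$. This ring is normal, its fraction field is $k(z^p,w,t)$, and $k[SL_2]$ is integral over it. So it contains $\psi$.

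This ring is spanned by the monomials $g_{11}^ig_{12}^jg_{21}^{pl}g_{22}^{pm}$ with $i<p$ or $m=0$. Their terms of highest degree in $t$ are
\[
t^{i+j+p(l+m)}\,z^{p(l+m)}\,w^{j+pm},
\]
and these are pairwise distinct. Hence $\psi$ involves only monomials with $i+j+p(l+m)\le n$. Those which contribute to the coefficient of $t^nz^{pn_1}$ have $l+m=n_1$ and $i+j=n_0$.
\end{proof}

\begin{proposition}\label{prop-obs}
Let $\nu$ be maximal in a closed set $\Sigma$, and let $f\in\Acal_\Sigma$ satisfy \eqref{eq-sec}. Then $[f]_\nu$ is a linear combination of monomials of admissible patterns.
\end{proposition}

\begin{proof}
By symmetry, it is enough to treat the first simple root $\alpha$ of a factor $SL_3$. Write $n=\nu_\alpha=n_0+pn_1$ as above. Every pattern has $a_1\equiv n_0\pmod p$, so there is a condition to check only when $a_1=n_0$.

Let $\phi:SL_2\to L$ be the homomorphism attached to $\alpha$, and $u_{\pm\alpha}$ the corresponding root subgroups. The group $\ker\alpha$ is a torus, because $\langle\alpha,\alpha'^\vee\rangle=-1$. Fix $u\in U$ and $u'\in U^+$, and consider the function $(g,s)\mapsto f(u\phi(g)su')$ on $SL_2\times\ker\alpha$. Let $\psi\in k[SL_2]$ be the coefficient of the character $\nu|_{\ker\alpha}$. By Lemma \ref{lem-lead}(1) and the maximality of $\nu$,
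\[
\psi=\sum_{j\ge0}t^{n-2j}\,[f]_{\nu-j\alpha}\big(u\,u_{-\alpha}(z),\ u_\alpha(w)\,u'\big).
\]
By \eqref{eq-sec}, $f$ is left invariant under the Frobenius kernel of $U$. Hence only powers of $z^p$ occur, and Lemma \ref{lem-SL2} applies.

Let us compute the coefficient of $t^nz^{pn_1}$ directly. We have $x_1=u(e_1+ze_2)$ and $y_1={}^t(e_1+we_2)u'$, while $x_2$ and $y_2$ do not depend on $z$ and $w$. Since $\sfa_1=1$ here, a monomial has degree at most $n-a_1$ in $z$. So the coefficient is obtained by keeping the terms of $[f]_\nu$ with $a_1=n_0$, removing the factor $\sfa_1^{n_0}$, and substituting $x_1=ue_2$. As $u$ and $u'$ vary, the resulting points are dense, up to scaling, in the locus $\sfa_1=0$.

On this locus, \eqref{eq-dd} gives $\sfd_1=\sfc_1\cdot\sfa_2^p\sfb_2/\sfd_2$. The coefficient therefore has the form
\begin{equation}\label{eq-binary}
\sum_b\gamma_b\,\sfb_1^{\,b}\,\sfc_1^{\,n-b},
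\end{equation}
where the $\gamma_b$ do not involve $y_1$. By the independence noted in the proof of Lemma \ref{lem-basis}, $\gamma_b$ is nonzero for general $u,u'$ as soon as a monomial with $a_1=n_0$ and $b_1=b$ occurs in $[f]_\nu$.

For general $u,u'$ we have $\sfd_2\ne0$. Then $\sfb_1,\sfc_1$ are linear coordinates on the plane $\{y_1\mid y_1y_2=0\}$, and $w$ is an affine coordinate on its projective line. By Lemma \ref{lem-SL2}, the binary form \eqref{eq-binary} is a sum of products of a form of degree $n_0$ and a $p$-th power. This property does not depend on the coordinates. Hence $\gamma_b=0$ unless the remainder of $b$ modulo $p$ is at most $n_0$.
\end{proof}

By \eqref{eq-sum}, $h(\lambda)$ is at most the number of admissible patterns of weight $\lambda$.

\subsection{Construction of sections}\label{sec-constr}
For the opposite inequality, it suffices to construct, for each admissible pattern, a section of degree $\nu$ whose leading coefficient is its monomial. We first work on a single factor, with generic matrix $A$. All the functions below are eigenfunctions for $A\mapsto bA\varphi(b)^{-1}$, with $b$ lower triangular.

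For $SL_2$, the functions $A_{12}$ and $A_{11}A_{12}^{p-1}+A_{22}^p$ of \cite[\S5.4]{Kos19} have leading coefficients $\sfa\sfb$ and $\sfb^{p-1}\sfc$. A pattern has $b=a+(p-1)c$, so its monomial is a product of these.

For $SL_3$, put $A_m=A\,\varphi(A)\cdots\varphi^{m-1}(A)$, $v_m=A_me_3$ and $w_m={}^te_1A_m^{-1}$. Then $w_0v_0=0$ and $w_{l+1}v_{m+1}=(w_lv_m)^p$. Define
\begin{align*}
\Delta_1&=w_0v_1,&\epsilon_1&=w_0v_2,&f_1&=\det(w_0,w_1,w_2),\\
\Delta_2&=w_1v_0,&\epsilon_2&=w_2v_0,&f_2&=\det(v_0,v_1,v_2).
\end{align*}
For $i=1,2$, write $i'=3-i$.

\begin{lemma}\label{lem-Z}
For $0\le j\le p-1$, the function
\[
Z_{i,j}:=\frac{f_i^{\,p-1-j}\,\epsilon_i^{\,j+1}-\Delta_{i'}^{\,p^2-(p+1)j}\,f_{i'}^{\,j}}{\Delta_i^p}
\]
is regular on $SL_3$. The leading coefficients of $\Delta_i$, $\epsilon_i$, $f_i$ and $Z_{i,j}$ are respectively
\[
\sfa_i\sfb_i,\qquad\sfa_i\sfb_i^p\sfc_i,\qquad\sfa_i\sfb_{i'}^p\sfd_i,\qquad\sfb_i^{pj}\sfc_i^{j+1}(\sfb_{i'}^p\sfd_i)^{p-1-j}.
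\]
\end{lemma}

\begin{proof}
We take $i=1$, the other case being symmetric. The determinant of $(w_lv_m)_{0\le l,m\le2}$ is
\[
f_1f_2=\Delta_1^{p+1}\epsilon_2+\Delta_2^{p+1}\epsilon_1 .
\]
Since $\det(w_1,w_2,w_3)=f_1^p$, Cramer's rule gives $w_3=f_1^{p-1}w_0-q_1w_1+q_2w_2$ for certain rational functions $q_1,q_2$. These are regular. Indeed, after the finite surjective substitution $A=g^{-1}\varphi(g)$, we have $w_m=({}^te_1g^{-1})^{(p^m)}g$, so $q_1,q_2$ become Dickson's polynomials \cite{Dic} in the entries of ${}^te_1g^{-1}$. Applying the relation to $v_2$, we obtain the second of the congruences
\[
f_1f_2\equiv\Delta_2^{p+1}\epsilon_1,\qquad f_1^{p-1}\epsilon_1\equiv\Delta_2^{p^2}\pmod{\Delta_1^p}.
\]
Multiply the second by $f_2^j$ and use the first. We find that $\Delta_1^p$ divides the product of $\Delta_2^{(p+1)j}$ and the numerator of $Z_{1,j}$. As $\Delta_1$ and $\Delta_2$ are coprime in the factorial ring $k[SL_3]$, the function $Z_{1,j}$ is regular.

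Let $\omega_1,\omega_2$ be the fundamental weights. The matrices $A$ and $A^{-1}$ have degrees $\omega_1$ and $\omega_2$, and leading coefficients $x_1y_1$ and $y_2x_2$. This gives the result for $\Delta_1$, for $\epsilon_1$, and for $f_1=\det({}^te_1A,\ {}^te_1,\ {}^te_1\varphi(A)^{-1})$. The two terms in the numerator of $Z_{1,j}$ have degrees
\[
p(j+2)\omega_1+p(p-1-j)\omega_2\qquad\text{and}\qquad pj\,\omega_1+p(p-j)\omega_2 .
\]
The first exceeds the second by $p\alpha_1$, so the first term gives the leading coefficient.
\end{proof}

\begin{lemma}\label{lem-monoid}
For $SL_3$, the monomial of an admissible pattern is a product of the leading coefficients listed in Lemma \ref{lem-Z}.
\end{lemma}

\begin{proof}
By admissibility, we may divide by powers of $\sfa_1\sfb_1$ and $\sfa_2\sfb_2$ so that $p$ divides $b_1$ and $b_2$. Say $d_2=0$. Then $b_2-pd_1=a_2+(p-1)c_2$. So the monomial is a product, over $i=1,2$, of expressions
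\[
\sfa_i^a\,\sfb_i^{pm}\,\sfc_i^c\,(\sfb_{i'}^p\sfd_i)^d\qquad\text{with } a+(p-1)c=pm+d .
\]
We treat these by induction on $a$. If $a,d>0$, divide by the leading coefficient of $f_i$. If $a,c>0$ and $d=0$, then $m>0$, and we divide by that of $\epsilon_i$. If $c=d=0$, we have a power of $\sfa_i\sfb_i$.

There remains the case $a=0$. Put $s=c-m$. Then $d=(p-1)s-m\ge0$, so $m=j_1+\dots+j_s$ with $0\le j_l\le p-1$. The expression is the leading coefficient of $Z_{i,j_1}\cdots Z_{i,j_s}$.
\end{proof}

\begin{proof}[End of the proof of Th.~\ref{thm-exact}]
Fix an admissible pattern. Multiplying the above functions over all factors, we obtain an eigenfunction $\psi$ on $L^\der$ of the form
\[
\psi(utu')=\sum_{\gamma\in\NN I}(\nu-\gamma)(t)\,\psi_\gamma(u,u'),
\]
where $\psi_0$ is the monomial of the pattern. Define a function $f$ on the big cell of $G$ by the same formula, with $t\in T$ and with $u,u'$ replaced on the right by their Levi components. It is invariant under $R_u(P)\times R_u(Q)$.

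Let $S$ be the maximal central torus of $L$. The pull-back of $f$ by the finite surjection $L^\der\times S\to L$ is $(g,s)\mapsto\psi(g)\nu(s)$. Hence $f$ is regular on $L$, and thus on $PQ$. It also follows that $f$ satisfies \eqref{eq-sec}, where $\lambda$ is the weight of the pattern.

It remains to check regularity along the divisors $\overline{Bs_\alpha B^+}$ for $\alpha\in\Delta\setminus I$. Let $L_\alpha$ be the Levi subgroup with roots $\pm\alpha$, and let $R^-\subset B$ and $R^+\subset B^+$ be the unipotent radicals of the two corresponding parabolic subgroups. The open set $R^-\times L_\alpha\times R^+$ meets the divisor. The root groups of $-\alpha$ and $\alpha$ lie in $R_u(P)$ and $R_u(Q)$. So, on this open set, $f$ is a combination with coefficients in $k[R^-\times R^+]$ of the functions
\[
u_{-\alpha}(z)\,t\,u_\alpha(w)\mapsto(\nu-\gamma)(t).
\]
These are regular on $L_\alpha$, because $(\nu-\gamma)_\alpha\ge\nu_\alpha\ge0$. Hence $f$ is the required section.
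\end{proof}

\section{The symplectic case}

Let $G=Sp(2n)$ with the Siegel zip datum, as in \cite[\S4]{Kos19}. Then $X=\ZZ^n$, $\sigma=1$ and $L=GL_n$. The set $X_+$ consists of the partitions with at most $n$ parts, and $\Lambda$ consists of the $\lambda$ whose sum of entries is divisible by $p-1$.

\subsection{General rank}
We can choose $\kappa$ with last entry in $[0,p-1]$. Then \eqref{eq-intro} is the sum of the classical Littlewood--Richardson coefficients $c_{\eta,\kappa+p\theta}^{\theta}$ over all partitions $\theta$ with at most $n$ parts.

\begin{proposition}\label{prop-Sp}
Let $n\ge2$ and $\lambda=(0,\dots,0,p-p^2)$. Then $h^+(\lambda)=1$, while $h(m\lambda)=0$ for $0<m<p^{n-2}$. Consequently, $h=h^+$ holds in all weights if and only if $n\le2$.
\end{proposition}

\begin{proof}
Here $\kappa=0$ and $\eta=(0,\dots,0,1-p)$. Comparing sums of entries forces $\theta=(1,0,\dots,0)$, and the coefficient is $1$ by Pieri's rule. The module $V(m\lambda)$ is the space of polynomials of degree $m(p^2-p)$ in $n$ variables, and sections inject into its $GL_n(\FF_p)$-invariants. By \cite{Dic}, the least positive degree of an invariant is $p^n-p^{n-1}$. For $n\le2$, equality holds by Th.~\ref{thm-exact}.
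\end{proof}

In particular, the factor $p^N$ in Th.~\ref{thm-main} cannot be replaced by a power of $p$ that is independent of the group.

\subsection{The case $Sp(6)$}
Extend the functions $\Delta_i,\epsilon_i,f_i,Z_{i,j}$ from $SL_3$ to $G$ as in \S\ref{sec-constr}, choosing each time the degree $\nu$ whose last entry is $0$. Let $\Delta_3$ be the Hasse invariant, which has degree $(1,1,1)$.

\begin{corollary}\label{cor-Sp6}
For $G=Sp(6)$, the algebra $R_\zip$ is generated by the following $2p+7$ sections, where $0\le j\le p-1$. The monoid $C_\zip$ is generated by their weights.
\[
\begin{array}{ll@{\qquad\qquad}ll}
\Delta_1:&(1,0,-p)&\Delta_2:&(1,1-p,-p)\\
\epsilon_1:&(1,0,-p^2)&\epsilon_2:&(1,1-p^2,-p^2)\\
f_1:&(p+1,-p^2,-p^2)&f_2:&(1,1,-p-p^2)\\
Z_{1,p-1-j}:&(pj,\,-p^2j,\,p^2-p^3)&Z_{2,j}:&(0,\,-p^2j,\,p(j+1)-p^3)\\
\Delta_3:&(1-p,1-p,1-p)&&
\end{array}
\]
The subalgebra $R_1$ defined in \cite[\S5.5]{Kos19} is strictly smaller than $R_\zip$, for every $p$.
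\end{corollary}

\begin{proof}
The sections constructed in \S\ref{sec-constr} form a basis of $R_\zip$. The extension from $SL_3$ to $G$ is multiplicative, and adding $(1,1,1)$ to $\nu$ multiplies it by $\Delta_3$. So every element of this basis is a monomial in the listed sections. Their weights are computed from Def.~\ref{def-pattern} and Lemma \ref{lem-Z}.

The nine generators of $R_1$ have the weights of $\Delta_1,\Delta_2,\Delta_3,\epsilon_1,\epsilon_2,f_1,f_2,Z_{1,0},Z_{1,p-1}$. All these weights satisfy $\lambda_2\ge\lambda_3$, with equality only for $\Delta_3$, $f_1$ and $Z_{1,0}$. For these three, $\lambda_1-\lambda_2$ equals $0$, $p^2+p+1$ and $p^3-p$. The weight of $Z_{2,p-1}$ has $\lambda_2=\lambda_3$ and $\lambda_1-\lambda_2=p^3-p^2$. This number is smaller than $p^3-p$ and is not divisible by $p^2+p+1$. Hence $Z_{2,p-1}\notin R_1$.
\end{proof}

\end{document}
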